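\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Rational independence of SYK energy levels]{Rational independence of the energy levels of the Sachdev--Ye--Kitaev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
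The late-time theory of chaotic quantum systems relies on the hypothesis that energy levels satisfy no rational relations other than those imposed by symmetry. A form of this hypothesis was recently proved for generic local Hamiltonians on qubits. The extension to fermions and to systems with symmetries was left open.

We prove the hypothesis for the Sachdev--Ye--Kitaev (SYK) model with $N$ Majorana fermions and interactions of any even order $q$ with $4\le q\le N-4$: we determine, almost surely, all multiplicities and all rational relations in the spectrum. It follows that SYK time evolution has exponential circuit complexity at most times. We also treat the complex SYK model, for which we prove the conjecture of Rabinovici, S\'anchez-Garrido, Shir and Sonner on the dimension of Krylov spaces.

The main step is to find the Galois group of the characteristic polynomial when the couplings are indeterminates. In each parity sector it is a full Weyl group of type $A$, $B$ or $D$, depending on $N$ modulo $8$ and $q$ modulo $4$.
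\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a Hermitian matrix with distinct eigenvalues $E_1,\dots,E_d$. By the Kronecker--Weyl theorem, the unitaries $e^{-\ii tH}$ equidistribute in a torus whose dimension is
\[
r(H)=\dim_\QQ(\QQ E_1+\dots+\QQ E_d).
\]
To compute long-time averages one therefore has to know the rational relations among the $E_j$. For a Gaussian random matrix there are almost surely none, since the eigenvalues have a joint density. A many-body Hamiltonian, however, has exponentially many eigenvalues and only polynomially many parameters, so this argument is not available.

\subsection{Non-Resonance Conditions}
The $E_j$ are \emph{non-resonant of order $h$} if
\begin{equation}\label{eq:nonres}
E_{a_1}+\dots+E_{a_h}=E_{b_1}+\dots+E_{b_h}
\end{equation}
holds only when $(a_j)$ is a permutation of $(b_j)$. The case $h=2$ is a hypothesis of von Neumann's quantum ergodic theorem \cite{vN} and of the equilibration theorems of Reimann \cite{Reimann} and of Linden, Popescu, Short and Winter \cite{LPSW}. For the role of higher orders see \cite{Mark}.

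For generic qubit Hamiltonians, Keating, Linden and Wells \cite{KLW} obtained results on simplicity of the spectrum, and Huang \cite{Huang} proved non-resonance of order $2$. Huang and Harrow \cite[Lemma~4]{HH} proved non-resonance of order $2$ for a sum of a quadratic and a quartic SYK Hamiltonian. Recently Lee, Pilatowsky-Cameo and Choi \cite{LPC} proved non-resonance of all orders for a generic combination of all Pauli strings of bounded range, and deduced that circuit complexity becomes exponentially large. They ask for an extension to systems with symmetries and to fermionic systems.

\subsection{The SYK Model}
Let $N=2n$ or $N=2n+1$, and let $\gamma_1,\dots,\gamma_N$ be anticommuting Hermitian involutions on $\HH=\CC^{2^n}$. For a subset $I=\{i_1<\dots<i_{2h}\}$ of $[N]=\{1,\dots,N\}$ put $\Gamma_I=\ii^h\gamma_{i_1}\cdots\gamma_{i_{2h}}$. For even $q$, the SYK Hamiltonian \cite{SY,Kitaev} is
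\begin{equation}\label{eq:SYK}
H=\sum_{|I|=q}J_I\Gamma_I,\qquad J_I\in\mathbb{R}.
\end{equation}
The couplings $J_I$ are usually independent Gaussians. We say that a property holds for \emph{generic} $J$ if it holds outside a countable union of proper algebraic subsets. It then holds almost surely under every law with a density.

The symmetries of \eqref{eq:SYK} are well known \cite{YLX,Cotler,KW,SunYe} and are recalled in Section~\ref{sec:sym}. For even $N$, the \emph{sectors} are the two eigenspaces of the parity $P=\Gamma_{[N]}$. For odd $N$ the only sector is $\HH$. The Hamiltonian preserves each sector and is traceless on it. Every eigenvalue of $H$ has multiplicity divisible by
\[
\mu=\begin{cases}
2,& q\equiv0\pmod 4\ \text{ and }\ N\equiv\pm2,\pm3,4\pmod 8,\\
1,&\text{otherwise.}
\end{cases}
\]
If $N\equiv\pm2\pmod8$, then the two sectors have equal or opposite spectra, and we \emph{retain} only the sector $P=1$. Otherwise we retain all sectors. In the \emph{mirror case}, where $q\equiv2\pmod4$ and $N\not\equiv\pm2\pmod8$, the spectrum of each sector is symmetric about $0$. The \emph{levels} of a retained sector are its distinct eigenvalues; in the mirror case we count only the positive ones.

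Rigorous work on this model has treated the global density of states \cite{FTW}, the spectral edge \cite{BKM,He} and local laws \cite{BC}. Results of this kind do not detect exact coincidences between levels. Their absence is supported by numerics and is assumed in late-time computations, for instance for the plateau of the spectral form factor and of its moments \cite{Cotler,LT}.

\subsection{Rational Relations in the SYK Spectrum}
Our main result says that the constraints listed above are the only ones.

\begin{theorem}\label{thm:main}
Let $q$ be even with $4\le q\le N-4$, and let $J$ be generic.
\begin{enumerate}
\item[(a)] Every eigenvalue of $H$ has multiplicity exactly $\mu$.
\item[(b)] In the mirror case, the levels of all sectors together are linearly independent over $\QQ$.
\item[(c)] In the other cases, the levels of each retained sector sum to zero, and these one or two relations span all rational relations among the levels.
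\end{enumerate}
In particular, $r(H)\ge 2^{n-1}-2$.
\end{theorem}

The coefficients in a relation \eqref{eq:nonres} sum to zero, so the levels of each retained sector are non-resonant of every order. The standard model $q=4$ is covered for all $N\ge8$.

Some restriction on $q$ is necessary. If $q=2$ or $q\ge N-2$, then on each sector $H$ is a form of degree at most two in the $\gamma_j$, and $r(H)\le n$. The only other even value, $q=N-3$, is not treated here.

Brown and Susskind \cite{BS} conjectured that the complexity of a chaotic time evolution grows linearly until it saturates at an exponential value. Theorem~\ref{thm:main} shows that an exponential value is reached in the SYK model. It gives no information on the rate of growth.

\begin{corollary}\label{cor:complexity}
There are absolute constants $c,n_0>0$ with the following property. Let $n\ge n_0$, let $q$ and $J$ be as in Theorem~\ref{thm:main}, and identify $\HH$ with the space of $n$ qubits. Then the set of $t\ge0$ for which $e^{-\ii tH}$ is within $\frac1{10}$, in operator norm, of a product of at most $c2^n/n$ two-qubit unitaries has upper density at most $\exp(-c2^n)$.
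\end{corollary}

\subsection{The Complex SYK Model}
Let $c_1,\dots,c_L$ be the fermionic annihilation operators on the exterior algebra of $\CC^L$, and let $c_K$ be the ordered product of the $c_j$ with $j\in K\subseteq[L]$. The complex SYK model, also known as the embedded $k$-body ensemble \cite{FW,BF}, is
\begin{equation}\label{eq:cSYK}
H=\sum_{|K|=|K'|=k}J_{KK'}\,c_K^\dagger c_{K'},\qquad J\ \text{Hermitian}.
\end{equation}
It preserves $\Lambda^m=\Lambda^m\CC^L$, which has dimension $D=\binom Lm$, and it vanishes there if $m<k$.

The \emph{Krylov space} of an operator $O$ on $\Lambda^m$ is the span of $O$, $[H,O]$, $[H,[H,O]],\dots$. Rabinovici, S\'anchez-Garrido, Shir and Sonner \cite{RSSS} showed that its dimension is at most $D^2-D+1$. They conjectured equality for typical operators in chaotic systems, and confirmed this numerically for \eqref{eq:cSYK} with $k=2$ and $L=8,9,10$.

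\begin{theorem}\label{thm:complex}
Let $2\le k\le m<L$ and fix any non-scalar operator $O$ on $\Lambda^m$. For generic $J$, the $D$ eigenvalues of \eqref{eq:cSYK} on $\Lambda^m$ are linearly independent over $\QQ$, and the Krylov space of $O$ has dimension $D^2-D+1$.
\end{theorem}

\subsection{Methods}
The proofs in \cite{Huang,HH,LPC} construct a special Hamiltonian that avoids the resonances in question. We instead treat the couplings as indeterminates, and show that there are enough permutations of the eigenvalues to rule out every unforced relation. Write $W(B_d)$ for the hyperoctahedral group of signed permutations of $d$ letters, and $W(D_d)$ for its subgroup of elements with an even number of sign changes.

\begin{theorem}\label{thm:galois}
Let $q$ be even with $4\le q\le N-4$, and let $H$ be given by \eqref{eq:SYK}. Then $\det(X-H)=f^\mu$ with $f\in\CC[J][X]$ separable. The Galois group $G$ of $f$ over $\CC(J)$ is as follows, with one factor for each retained sector:
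\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|ccccc}
\multicolumn{2}{c|}{N\bmod 8}&0&\pm1&\pm2&\pm3&4\\ \hline
q\equiv0\ (4)&G&S_d^2&S_d&S_d&S_d&S_d^2\\
&d&2^{n-1}&2^n&2^{n-1}&2^{n-1}&2^{n-2}\\ \hline
q\equiv2\ (4)&G&W(D_d)^2&W(D_d)&S_d&W(B_d)&W(B_d)^2\\
&d&2^{n-2}&2^{n-1}&2^{n-1}&2^{n-1}&2^{n-2}
\end{array}
\]
Each factor acts in the standard way on the distinct eigenvalues of its sector, which are $\lambda_1,\dots,\lambda_d$, or $\pm\lambda_1,\dots,\pm\lambda_d$ in the mirror case.
\end{theorem}

On a commuting subfamily of \eqref{eq:SYK} the eigenvalues are linear forms, and they cross along hyperplanes. In Section~\ref{sec:crossings} we obtain elements of $G$ from the square classes of the local discriminants at such a crossing. This is a local version of the square-independence argument that Bank, Bary-Soroker and Fehm \cite[\S4]{BBF} use to compute hyperoctahedral Galois groups.

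Commuting subfamilies come from self-orthogonal binary codes, as in the theory of Majorana fermion codes \cite{BTL}. Pairing up the Majorana operators settles six of the ten cases in the table. For the other four we also need sums of Hamming codes, which are studied in Section~\ref{sec:codes}. The main difficulty arises there: exponentially many pairs of levels may cross on one hyperplane, and we have to separate them by second-order perturbation theory. We prove Theorem~\ref{thm:galois} in Section~\ref{sec:galois}, deduce Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:proof}, and treat the complex model in Section~\ref{sec:complex}.

\section{Symmetries and signed permutations}\label{sec:sym}

We identify subsets of $[N]$ with vectors in $\FF_2^N$, so that $I+I'$ is the symmetric difference. For sets of even size, $\Gamma_I$ is a Hermitian involution, $\Gamma_I\Gamma_{I'}$ is a scalar multiple of $\Gamma_{I+I'}$, and
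\begin{equation}\label{eq:comm}
\Gamma_I\Gamma_{I'}=(-1)^{|I\cap I'|}\Gamma_{I'}\Gamma_I,\qquad \tr\Gamma_I=0\quad(I\ne\emptyset).
\end{equation}
For $0<q<N$ it follows that $H$ preserves each sector and is traceless on it.

We use the following standard consequence of the classification of real Clifford algebras \cite[Ch.~I]{LM}; see also \cite{YLX,SunYe}. There is an antiunitary map $\Theta$ on $\HH$ such that $\Theta\gamma_j\Theta^{-1}=\pm\gamma_j$, with the same sign for all $j$, and
\[
\Theta^2=\begin{cases}1,&N\equiv0,\pm1\pmod8,\\-1,&N\equiv4,\pm3\pmod 8.\end{cases}
\]
Thus $\Theta\Gamma_I\Theta^{-1}=(-1)^{|I|/2}\Gamma_I$. In particular $\Theta H\Theta^{-1}=(-1)^{q/2}H$, and $\Theta$ exchanges the sectors if $N\equiv\pm2\pmod8$ and preserves them otherwise. Together with Kramers' theorem, this gives the constraints stated in the introduction.

If $\mu=2$, then $\det(X-H)$ is the square of a monic polynomial for every real $J$. The coefficients of a monic square root are polynomials in the coefficients of its square. Hence in all cases
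\begin{equation}\label{eq:f}
\det(X-H)=f(H,X)^\mu
\end{equation}
for a polynomial $f\in\CC[J][X]$ that is monic in $X$.

\begin{lemma}\label{lem:pfaffian}
If $q\equiv2\pmod4$ and $N\equiv0,\pm1\pmod8$, then the determinant of $H$ on each sector is a square in $\CC[J]$.
\end{lemma}

\begin{proof}
The sector has an orthonormal basis of vectors fixed by $\Theta$. In this basis $H$ is Hermitian and purely imaginary, hence skew-symmetric. Its determinant is the square of its Pfaffian.
\end{proof}

The transpositions along the edges of a finite connected graph generate the symmetric group on its vertices. We also need a signed version of this fact. Let $\Sigma$ be a set of $2d$ elements with a fixed-point-free involution $s\mapsto-s$, and view $W(B_d)$ as the centralizer of this involution in $\Sym(\Sigma)$. For $t\ne\pm s$ let $r_{s,t}=(s,t)(-s,-t)\in W(D_d)$.

\begin{lemma}\label{lem:signed}
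Consider a connected graph on $\Sigma$ that is invariant under negation and has no edge $\{s,-s\}$. The elements $r_{s,t}$, for $\{s,t\}$ an edge, generate $W(D_d)$.
\end{lemma}

\begin{proof}
Lift a spanning tree of the quotient graph on $\Sigma/\pm$. This gives a connected set $\Sigma'$ of representatives, so the group contains $r_{s,t}$ for all distinct $s,t\in\Sigma'$. These elements generate a copy of $S_d$. By connectedness there is an edge $\{s,-t\}$ with $s,t\in\Sigma'$, and $s\ne t$ by assumption. The $S_d$-conjugates of $r_{s,-t}r_{s,t}=(s,-s)(t,-t)$ generate all even sign changes.
\end{proof}

\section{Connection with level crossings}\label{sec:crossings}

In this section $U$ is any real vector space of Hermitian operators on which \eqref{eq:f} holds for some $\mu\ge1$ and some monic $f\in\CC[U][X]$. We assume given a subspace $\fa\subseteq U$ such that
\[
f(A,X)=\prod_{\omega\in\Omega}(X-E_\omega(A)),\qquad A\in\fa,
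\]
with pairwise distinct linear forms $E_\omega$. In particular $f$ is separable.

The Galois group $G$ of $f$ over $\CC(U)$ equals the monodromy group of the roots over the complement of the discriminant locus in $U_\CC$ \cite[\S I]{Harris}. The set $\fa_\CC^{\rm reg}$ of points of $\fa_\CC$ at which the $E_\omega$ take distinct values is connected, and the roots are single-valued on it. So every base point in $\fa_\CC^{\rm reg}$ gives the same subgroup $G\le\Sym(\Omega)$.

\begin{definition}
A \emph{wall} is a hyperplane $\{E_\omega=E_{\omega'}\}$ of $\fa$. Its \emph{crossing pairs} are all the pairs $\{\omega_j,\omega'_j\}$ of distinct labels, $j=1,\dots,r$, for which $E_{\omega_j}-E_{\omega'_j}$ vanishes on it.
\end{definition}

Fix a wall whose crossing pairs are disjoint, and a point $A_0$ on it that lies on no other wall. Let $\cO$ be the ring of germs of holomorphic functions on $U_\CC$ at $A_0$. It is a unique factorization domain in which all units are squares. By Hensel's lemma, $f$ is a product over $\cO$ of linear factors and of one monic quadratic factor for each crossing pair. Let $\Delta_1,\dots,\Delta_r\in\cO$ be the discriminants of the quadratic factors.

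\begin{lemma}\label{lem:local}
Suppose that $\Delta_1$ is not a square in $\cO$. Then $G$ contains $\prod_{j\in R}(\omega_j,\omega_j')$ for some $R\subseteq[r]$ with $1\in R$. If moreover $\Delta_1$ is coprime to each of $\Delta_2,\dots,\Delta_r$, then $G$ contains the transposition $(\omega_1,\omega_1')$.
\end{lemma}

\begin{proof}
Choose a prime $g\in\cO$ that divides $\Delta_1$ to an odd power, and write $\Delta_j=g^{e_j}h_j$ with $g\nmid h_j$. Take a small ball around $A_0$ on which all these factorizations hold and different factors of $f$ have no common root. The ball contains a point of $\{g=0\}$ at which $dg$ and all the $h_j$ are non-zero. A small loop around $\{g=0\}$ at this point exchanges the roots of the $j$-th quadratic factor if and only if $e_j$ is odd, and fixes all other roots. Join the loop, inside the ball and away from the discriminant locus, to a point of $\fa^{\rm reg}_\CC$. We obtain the required element, with $R=\{j:e_j\text{ odd}\}$.
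\end{proof}

The first hypothesis holds whenever the crossing is conical in the sense of von Neumann and Wigner \cite{vNW}.

\begin{lemma}\label{lem:conical}
Suppose there are $V_1,V_2\in U$ whose compressions to the eigenspace of $A_0$ with eigenvalue $E=E_{\omega_1}(A_0)$ are anticommuting involutions. Then $\Delta_1$ is not a square in $\cO$.
\end{lemma}

\begin{proof}
For real $x,y$, the compression of $xV_1+yV_2$ has trace $0$ and square $x^2+y^2$. By first-order perturbation theory, the two roots of $f(A_0+t(xV_1+yV_2),X)$ near $E$ are $E\pm t\sqrt{x^2+y^2}+O(t^2)$. Hence the lowest homogeneous term of the power series $\Delta_1(A_0+xV_1+yV_2)$ is $4(x^2+y^2)$, which is not the square of a linear form.
\end{proof}

\section{Sums of Hamming codes}\label{sec:codes}

\begin{definition}
A \emph{block} is a set $B\subseteq[N]$ of size $8$ or $7$, identified with $\FF_2^3$ or with $\FF_2^3\smallsetminus\{0\}$. Its code $C_B\subseteq\FF_2^B$ consists of the affine functions in the first case and of the linear functions in the second. A \emph{tetrad} is a word of $C_B$ of weight $4$. Thus $14$ of the $16$ words, respectively $7$ of the $8$ words, are tetrads.
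\end{definition}

Fix a family of disjoint blocks, let $C=\bigoplus_BC_B$, and let $M$ be the largest weight of a word of $C$. Any two words of $C$ have even intersection. Fix an integer $p$ with
\begin{equation}\label{eq:p}
4\mid p,\qquad 4\le p\le M-4,
\end{equation}
and let $\cC$ be the set of words of weight $p$. Since $p-4\le M-8$, we can choose for each block $B$ a word $z_B\in C$ of weight $p-4$ that is disjoint from $B$. Then $z_B+y\in\cC$ for every tetrad $y$ of $B$.

For $I\subseteq[N]$ let $w_I$ be the character $c\mapsto(-1)^{|I\cap c|}$ of $C$, and write $w_i=w_{\{i\}}$. Every character of $C$ is of the form $w_I$. The characters $w_i$, $i\in B$, are non-trivial and pairwise distinct on $C_B$. For a character $u$ of $C$ we put
\[
\cC_u=\{c\in\cC:u(c)=-1\}.
\]

\begin{lemma}\label{lem:tetrads}
\begin{enumerate}
\item[(a)] A character of $C_B$ that is constant on the tetrads is trivial. A character of $C$ that is constant on $\cC$ is trivial.
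\item[(b)] Let $v\neq1$ be a character of $C_B$ and let $\varepsilon=\pm1$. A character of $C_B$ that is constant on the tetrads $y$ with $v(y)=\varepsilon$ equals $1$ or $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial character takes each value on exactly half of $C_B$. A character other than $1$ and $v$ takes each value on exactly half of the coset $\{v=\varepsilon\}$. In both sets more than half of the words are tetrads. For the statement about $C$, consider the words $z_B+y$.
\end{proof}

The next lemma will separate crossings that occur on the same wall.

\begin{lemma}\label{lem:separate}
Assume that at most one point of $[N]$ lies in no block. Let $w=w_iw_j$ with $i\ne j$, and let $\tau\ne1$ be a character of $C$ that equals $1$ on $\cC_w$. Then there is a character $u=w_hw_l$ such that $u$ takes both values on $\cC_w$, and $\tau$ takes both values on $\cC_u\smallsetminus\cC_w$.
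\end{lemma}

\begin{proof}
We may assume that $i$ lies in a block $B_0$. If a block $B$ meets $\{i,j\}$, then $w$ is non-trivial on $C_B$, and $\cC_w$ contains $z_B+y$ for all tetrads $y$ of $B$ with $w(y)=-w(z_B)$. So $\cC_w\ne\emptyset$, and Lemma~\ref{lem:tetrads}(b) gives, for every character $\psi$ of $C$,
\begin{equation}\label{eq:restrict}
\psi\text{ is constant on }\cC_w\ \text{ and }\ B\cap\{i,j\}\ne\emptyset\quad\Longrightarrow\quad\psi|_{C_B}\in\{1,w|_{C_B}\}.
\end{equation}

Suppose that no $u$ has the required properties. We first show that $\tau$ is trivial on $C_B$ for each block $B$ that avoids $i$ and $j$. If $w(z_B)=-1$, then all the words $z_B+y$ lie in $\cC_w$, and Lemma~\ref{lem:tetrads}(a) applies. So let $w(z_B)=1$. Choose $h\in B_0$ with $w_h\ne w$ on $C_{B_0}$, let $l\in B$, and put $u=w_hw_l$. By \eqref{eq:restrict} for $B_0$, the character $u$ is not constant on $\cC_w$. Hence $\tau$ is constant on $\cC_u\smallsetminus\cC_w$. This set contains $z_B+y$ for all tetrads $y$ of $B$ with $w_l(y)=-w_h(z_B)$, so $\tau$ equals $1$ or $w_l$ on $C_B$. As $l\in B$ was arbitrary, $\tau$ is trivial on $C_B$.

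Applying \eqref{eq:restrict} to $\tau$, we conclude that $\tau\in\{1,w\}$ unless $i$ and $j$ lie in two different blocks, in which case $\tau\in\{1,w,w_i,w_j\}$. Now $\tau\ne1$ by assumption, and $\tau\neq w$ because $\cC_w\ne\emptyset$. By symmetry we may therefore assume that $j$ lies in a block $B_1\ne B_0$ and that $\tau=w_i$.

There is a word $c\in\cC$ that contains $i$ but not $j$. Indeed, if $p=4$, take a tetrad through $i$. If $p>4$, take a word of weight $p-4$ that contains $i$ and is disjoint from $B_1$, which we get by filling $B_0$ first, and add a tetrad of $B_1$ that avoids $j$. Then $c\in\cC_w$ and $\tau(c)=-1$, a contradiction.
\end{proof}

By \eqref{eq:comm}, the operators $\Gamma_c$, $c\in C$, commute, and $\Gamma_c\Gamma_{c'}=\pm\Gamma_{c+c'}$. Given any joint eigenvector, choose $\tilde\Gamma_c=\pm\Gamma_c$ so that it fixes this vector. Then $c\mapsto\tilde\Gamma_c$ is a representation of $C$. Its character vanishes away from $0$, so it is a multiple of the regular representation. The operator
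\begin{equation}\label{eq:A}
A(a)=\sum_{c\in\cC}a_c\tilde\Gamma_c\qquad\text{acts on the $\chi$-eigenspace by}\qquad E_\chi(a)=\sum_{c\in\cC}\chi(c)a_c.
\end{equation}
The forms $E_\chi$ are pairwise non-proportional by Lemma~\ref{lem:tetrads}(a). For $|I|$ even, $\Gamma_I$ maps the $\chi$-eigenspace onto the $\chi w_I$-eigenspace.

\section{The Galois group of the SYK Hamiltonian}\label{sec:galois}

We now prove Theorem~\ref{thm:galois}. Let $U$ be the space of Hamiltonians \eqref{eq:SYK} and put $k=q/2$, so that $2\le k\le n-2$. The characteristic polynomial of each sector lies in $\CC[U][X]$, so $G$ preserves its set of roots. If $k$ is odd, then the roots of $f$ come in pairs $\pm\lambda$, and $G$ commutes with negation.

\begin{proposition}\label{prop:cube}
Assume that $k$ is odd or that $N\not\equiv0,\pm1\pmod8$. Then $f$ is separable. Outside the mirror case, $G$ is as in Theorem~\ref{thm:galois}. In the mirror case, $G$ contains the product of the groups $W(D_d)$ over the sectors.
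\end{proposition}

\begin{proof}
The involutions $Z_j=\Gamma_{\{2j-1,2j\}}$, $j\in[n]$, have a joint eigenbasis $e_s$, $s\in\{\pm1\}^n$, with $Z_je_s=s_je_s$. For even $N$ we have $P=Z_1\cdots Z_n$. Write $Z_K=\prod_{j\in K}Z_j$ and $s_K=\prod_{j\in K}s_j$. Let $\fa\subseteq U$ consist of the operators $\sum_{|K|=k}a_KZ_K$, whose eigenvalues are $E_s=\sum_{|K|=k}s_Ka_K$.

We shall use the following observation: if $1\le h<m$ and a vector in $\{\pm1\}^m$ has the same product over all $h$-subsets, then the vector is constant. It shows that $E_s=E_t$ if and only if $t=s$, or $k$ is even and $t=-s$. Under our assumption, $\mu=1$ for odd $k$ and $\mu=2$ for even $k$. So Section~\ref{sec:crossings} applies, with $\Omega=\{\pm1\}^n$ for odd $k$ and $\Omega=\{\pm1\}^n/\pm$ for even $k$.

Call $s$ and $s'$ \emph{adjacent} if the set $F$ of positions in which they differ has size $2$ for even $N$, and size $1$ for odd $N$. The connected components of this graph are the sets of sign vectors belonging to the sectors. Fix adjacent $s,s'$.

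\medskip\noindent
\emph{Claim 1: The crossing pairs of the wall $E_s=E_{s'}$ are $\{s,s'\}$ and $\{-s,-s'\}$.}

These two pairs coincide in $\Omega$ if $k$ is even, and are disjoint if $k$ is odd. Suppose that $E_t-E_{t'}$ is a non-zero multiple of
\[
E_s-E_{s'}=2\sum_{|K\cap F|=1}s_Ka_K.
\]
The same variables occur in both forms, so $(ss'tt')_K=1$ for all $K$ of size $k$. Hence $t'=tss'$ in $\Omega$. Comparing coefficients, we see that $(st)_K$ is the same for all $K$ with $|K\cap F|=1$. Since $1\le k-1<n-|F|$, the vector $st$ is constant on $F$ and constant on its complement. Thus $t\in\{\pm s,\pm s'\}$, as claimed.

\medskip\noindent
\emph{Claim 2: The discriminant belonging to $\{s,s'\}$ is not a square.}

Choose $K$ of size $k$ that meets $F$ in a single point $j$, and let $V_1=Z_K=\Gamma_I$. Put $l=2j'$ if $F=\{j,j'\}$, and $l=N$ if $F=\{j\}$. Then $2j\in I$ and $l\notin I$, so $V_2=\Gamma_{I+\{2j,l\}}$ lies in $U$. By \eqref{eq:comm}, $V_2$ anticommutes with $Z_h$ exactly when $h\in F$. So it anticommutes with $V_1$, and it maps each $e_t$ to a multiple of $e_{tss'}$. The eigenspace in Lemma~\ref{lem:conical} is spanned by $e_s,e_{s'}$ if $k$ is odd, and by $e_{\pm s},e_{\pm s'}$ if $k$ is even. It is invariant under $V_1$ and $V_2$, so that lemma applies.

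\medskip\noindent
\emph{Conclusion.}
If $k$ is even, then Lemma~\ref{lem:local} gives $(s,s')\in G$ for all adjacent $s,s'$. These transpositions generate the group in the table. (For $N\equiv\pm2\pmod 8$ the number $n$ is odd, so each element of $\Omega$ has exactly one representative in the sector $P=1$.)

If $k$ is odd, then $G$ commutes with $s\mapsto-s$, so the element given by Lemma~\ref{lem:local} is $r_{s,s'}$. For $N\equiv\pm2\pmod8$, negation exchanges the sectors. Hence $G$ acts faithfully on the labels of the sector $P=1$, and the $r_{s,s'}$ generate the symmetric group on them. In the mirror case we apply Lemma~\ref{lem:signed} to each sector.
\end{proof}

\begin{proposition}\label{prop:mirror}
Theorem~\ref{thm:galois} holds in the mirror case.
\end{proposition}

\begin{proof}
The determinant of $H$ on a sector is $(-1)^d(\lambda_1\cdots\lambda_d)^2$, and the stabilizer of $\lambda_1\cdots\lambda_d$ in $W(B_d)$ is $W(D_d)$. For $N\equiv0,\pm1\pmod8$ we are therefore done by Lemma~\ref{lem:pfaffian} and Proposition~\ref{prop:cube}.

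Let $N=8m+b$ with $b\in\{3,4,5\}$. By Kummer theory and Proposition~\ref{prop:cube}, it suffices to show that the determinants of the one or two sectors are independent modulo squares in $\CC(U)^\times$. They are homogeneous polynomials of positive degree whose product is $\det H$. So it is enough to find a linear family in $U$ on which $\det H$ is non-zero and squarefree.

Divide $[8m]$ into $m$ blocks of size $8$, and put $p=q-2$. Since $6\le q\le8m+1$ and $q\equiv2\pmod4$, condition \eqref{eq:p} holds with $M=8m$. Let
\[
\sigma=\Gamma_{\{8m+1,8m+2\}},\qquad\sigma'=\Gamma_{\{8m+1,8m+3\}},\qquad\rho=\Gamma_{\{8m+1,\dots,8m+4\}},
\]
and, with the notation \eqref{eq:A}, consider
\[
H=\bigl(A(a)+\rho A(a')\bigr)\sigma+A(a'')\sigma'.
\]
If $b=3$, we omit $\rho$ and $a'$. Every monomial here has degree $p+2=q$, so $H\in U$.

By \eqref{eq:comm}, the joint eigenspaces of $C$ and $\rho$ all have the same dimension. It equals $2$, because $n=4m+1$ for $b=3$ and $n=4m+2$ for $b=4,5$. The anticommuting involutions $\sigma,\sigma'$ preserve these eigenspaces. Hence
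\[
\det H=\pm\prod_{\chi,\varepsilon}\ \prod_{\pm}\bigl(E_\chi(a)+\varepsilon E_\chi(a')\pm\ii E_\chi(a'')\bigr),
\]
where $\chi$ runs over the characters of $C$ and $\varepsilon$ over the eigenvalues $\pm1$ of $\rho$. No two of these linear factors are proportional.
\end{proof}

\begin{proposition}\label{prop:real}
Theorem~\ref{thm:galois} holds if $q\equiv0\pmod4$ and $N\equiv0,\pm1\pmod8$.
\end{proposition}

\begin{proof}
Write $N=8m+b$ with $b\in\{0,1,7\}$. Take $m$ blocks of size $8$, and one further block of size $7$ if $b=7$. Then $M$ is the largest multiple of $4$ not exceeding $N$, so \eqref{eq:p} holds with $p=q$. We have $\dim C=n$, so the eigenspaces of $C$ are lines. Thus Section~\ref{sec:crossings} applies, with $\mu=1$, with $\fa=\{A(a)\}$, and with $\Omega$ the character group of $C$.

Let $w=w_iw_j$ with $i\ne j$. We show that $(\chi,\chi w)\in G$ for every $\chi$. The joint eigenvector used to normalize the $\tilde\Gamma_c$ was arbitrary, so we may assume that $\chi=1$. The wall $E_1=E_w$ is the kernel of
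\[
\ell(a)=\sum_{c\in\cC_w}a_c.
\]
Let $Y$ be the group of characters that equal $1$ on $\cC_w$.

\medskip\noindent
\emph{Claim 1: The crossing pairs of this wall are the disjoint pairs $\{\tau,\tau w\}$, $\tau\in Y$.}

We have $E_\psi-E_{\psi u}=2\sum_{c\in\cC_u}\psi(c)a_c$. This is a non-zero multiple of $\ell$ if and only if $\cC_u=\cC_w$ and $\psi$ is constant on $\cC_w$. By Lemma~\ref{lem:tetrads}(a), the first condition means that $u=w$. The second means that $\psi$ or $\psi w$ lies in $Y$. This proves the claim.

Write $\Delta_\tau$ for the discriminant belonging to $\{\tau,\tau w\}$. Fix $c_0\in\cC_w$ and put $V_1=\tilde\Gamma_{c_0}$.

\medskip\noindent
\emph{Claim 2: $\Delta_1$ is not a square.}

The word $c_0$ contains exactly one of $i,j$, so $V_2=\Gamma_{c_0+\{i,j\}}$ lies in $U$. It anticommutes with $V_1$ and exchanges the eigenlines of $1$ and $w$. Apply Lemma~\ref{lem:conical}.

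\medskip\noindent
\emph{Claim 3: If $A_0$ avoids finitely many proper subspaces of the wall, then $\Delta_1$ is coprime to $\Delta_\tau$ for every $1\ne\tau\in Y$.}

Given $\tau$, take $u=w_hw_l$ as in Lemma~\ref{lem:separate}. Choose $c_1\in\cC_u$ and let $V=\Gamma_{c_1+\{h,l\}}\in U$. We restrict to the plane of operators $A_0+xV_1+tV$. On the sum of the eigenlines of $\psi$ and $\psi u$, such an operator has the matrix
\[
\begin{pmatrix}E_\psi&t\\t&E_{\psi u}\end{pmatrix},
\]
where the forms are evaluated at $A_0+xV_1$. Since $u$ is not constant on $\cC_w$, we have $u\ne1,w$, so $E_\psi(A_0)\ne E_{\psi u}(A_0)$ by Claim~1. The eigenvalue near $E_\psi$ is therefore holomorphic in $(x,t)$, and it equals
\[
\widehat E_\psi=E_\psi+\frac{t^2}{E_\psi-E_{\psi u}}+O(t^4).
\]
For $\psi\in Y$ define the linear forms
\[
\alpha_\psi=\sum_{c\in\cC_u\smallsetminus\cC_w}\psi(c)a_c,\qquad\beta=\sum_{c\in\cC_u\cap\cC_w}a_c.
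\]
Then $E_\psi-E_{\psi u}=2(\alpha_\psi+\beta)$ and $E_{\psi w}-E_{\psi wu}=2(\alpha_\psi-\beta)$. The restriction of $\Delta_\psi$ to our plane is $g_\psi^2$, where
\[
g_\psi=\widehat E_\psi-\widehat E_{\psi w}=2x-\kappa_\psi t^2+O(|xt^2|+|t|^4),\qquad
\kappa_\psi=\frac{\beta}{\alpha_\psi^2-\beta^2}(A_0).
\]
Thus $g_\psi$ is a prime germ, and its zero set is the smooth curve $x=\frac12\kappa_\psi t^2+O(t^4)$.

A non-unit of $\cO$ dividing both $\Delta_1$ and $\Delta_\tau$ would restrict to a non-unit dividing both $g_1^2$ and $g_\tau^2$. The two curves would then coincide, so that $\kappa_1=\kappa_\tau$, that is,
\begin{equation}\label{eq:bad}
\beta\,(\alpha_1-\alpha_\tau)(\alpha_1+\alpha_\tau)=0\quad\text{at }A_0.
\end{equation}
Since $u$ takes both values on $\cC_w$, the form $\beta$ is a non-empty proper subsum of $\ell$. Since $\tau$ takes both values on $\cC_u\smallsetminus\cC_w$, the forms $\alpha_1\pm\alpha_\tau$ are non-zero, and they involve no variable of $\ell$. So none of the three factors in \eqref{eq:bad} vanishes identically on the wall, and the claim follows.

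\medskip\noindent
\emph{Conclusion.}
By Lemma~\ref{lem:local}, $G$ contains all the transpositions $(\chi,\chi w_iw_j)$. The characters $w_iw_j$ generate $\Omega_0=\{w_I:|I|\text{ even}\}$, so $G$ contains the product of the symmetric groups on the cosets of $\Omega_0$. If $N$ is odd, then $\Omega_0=\Omega$, because $w_{[N]}=1$. If $N=8m$, then $[N]\in C$ and $\Omega_0=\{\chi:\chi([N])=1\}$. As $P=\pm\tilde\Gamma_{[N]}$, the two cosets correspond to the two sectors.
\end{proof}

Propositions~\ref{prop:cube}, \ref{prop:mirror} and \ref{prop:real} cover all cases of Theorem~\ref{thm:galois}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We pass from indeterminate to real couplings by specialization. Let $\mathcal R$ be the ring generated over $\CC[J]$ by the roots of $f$ in a splitting field. It is integral over $\CC[J]$, so evaluation at a real point $J_0$ extends to a homomorphism $\Phi\colon\mathcal R\to\CC$. In each sector, $\Phi$ maps the roots of the characteristic polynomial onto the eigenvalues of $H(J_0)$.

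\begin{lemma}\label{lem:specialize}
Let $\mathcal S\subseteq\mathcal R\smallsetminus\{0\}$ be countable. For generic $J_0$, no element of $\mathcal S$ lies in the kernel of $\Phi$.
\end{lemma}

\begin{proof}
For $y\in\mathcal S$, the norm $\prod_{g\in G}g(y)$ lies in $\CC(J)$ and is integral over $\CC[J]$. It is therefore a non-zero polynomial in $J$, and it vanishes at $J_0$ if $\Phi(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:specialize}, for generic $J_0$ the map $\Phi$ is injective on the $\QQ$-span of the roots of $f$. Since $f$ is separable, this proves (a). It also shows that it suffices to prove (b) and (c) for the roots $\lambda_j$ of Theorem~\ref{thm:galois}. In the mirror case the $\lambda_j$ specialize to the levels up to sign.

Let $\sum_jx_j\lambda_j=0$ with $x_j\in\QQ$, where the sum extends over all retained sectors. Let $\lambda_a\ne\lambda_b$ belong to the same sector. Some element of $G$ exchanges them and fixes all the other $\lambda_j$. Applying it and subtracting gives $(x_a-x_b)(\lambda_a-\lambda_b)=0$, so $x_a=x_b$. As $H$ is traceless on each sector, this proves (c).

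In the mirror case, another element of $G$ exchanges $\lambda_a$ with $-\lambda_b$ and fixes the other $\lambda_j$. It gives $(x_a+x_b)(\lambda_a+\lambda_b)=0$, so $x_a=x_b=0$. This proves (b). The bound on $r(H)$ follows from the values of $d$ in the table.
\end{proof}

The corollary now follows from a standard counting argument; compare \cite{LPC}.

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
Let $0<c<1$ and $g=\lfloor c2^n/n\rfloor$. Approximate each gate to within $1/(10g)$. We obtain a set $\mathcal N$ of unitaries such that every product of at most $g$ gates is within $\frac1{10}$ of an element of $\mathcal N$, and
\[
\#\mathcal N\le\bigl(C_1n^2g^{16}\bigr)^g\le\exp(C_2c2^n)
\]
with absolute constants $C_1,C_2$.

Choose $r=2^{n-1}-2$ rationally independent eigenvalues $E_j$ of $H$, with unit eigenvectors $v_j$. If $\|e^{-\ii tH}-V\|\le\frac15$, then each $e^{-\ii tE_j}$ lies within $\frac15$ of $\langle v_j,Vv_j\rangle$. A disc of radius $\frac15$ covers less than a tenth of the unit circle. By the Kronecker--Weyl theorem, the set of such $t$ has density at most $10^{-r}$. Summing over $V\in\mathcal N$ proves the assertion when $c$ is small and $n$ is large.
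\end{proof}

\section{Conserved charge}\label{sec:complex}

Let $2\le k<L$, and let $U$ be the space of Hamiltonians \eqref{eq:cSYK}, acting on $\bigoplus_{m=k}^L\Lambda^m$.

\begin{proposition}\label{prop:complex}
The polynomial $\det(X-H)$ is separable, and its Galois group over $\CC(U)$ is $\prod_{m=k}^LS_{\binom Lm}$.
\end{proposition}

\begin{proof}
Let $\fa$ be spanned by the operators $c_K^\dagger c_K$ with $|K|=k$. On the basis vector $e_S$ indexed by $S\subseteq[L]$, the operator $\sum a_Kc_K^\dagger c_K$ has the eigenvalue $E_S=\sum_{K\subseteq S}a_K$. These forms are distinct for $|S|\ge k$, so Section~\ref{sec:crossings} applies with $\mu=1$.

Let $S'$ be obtained from $S$ by replacing $i\in S$ with $j\notin S$. Suppose that $E_R-E_{R'}$ is a non-zero multiple of $E_S-E_{S'}$. All coefficients are $0$ or $\pm1$, so after exchanging $R$ and $R'$ we may assume that the two forms are equal. Both signs occur, so neither of $R,R'$ contains the other. As $k\ge2$, the union of the sets $K$ with coefficient $1$ is then $R$, and the union of those with coefficient $-1$ is $R'$. The same holds for $S,S'$. Hence $\{S,S'\}$ is the only crossing pair of its wall.

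Choose $K$ of size $k$ with $i\in K\subseteq S$, and let $K'=(K\smallsetminus\{i\})\cup\{j\}$. The compressions of $c_K^\dagger c_K-c_{K'}^\dagger c_{K'}$ and $c_K^\dagger c_{K'}+c_{K'}^\dagger c_K$ to the span of $e_S,e_{S'}$ are
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\pm\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Lemmas~\ref{lem:local} and \ref{lem:conical} give $(S,S')\in G$. Any two sets of the same size are joined by a sequence of such replacements, and $G$ preserves the set of eigenvalues on each $\Lambda^m$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Restrict $H$ to $\Lambda^m$, and let $\lambda_1,\dots,\lambda_D$ be its eigenvalues in the splitting field. As in Section~\ref{sec:proof}, Proposition~\ref{prop:complex} forces all coefficients in a rational relation among them to be equal. Here $\sum_a\lambda_a=\tr H$ is a non-zero linear form, so the $\lambda_a$ are linearly independent over $\QQ$.

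Let $\Pi_a=\prod_{b\ne a}(H-\lambda_b)/(\lambda_a-\lambda_b)$ be the spectral projections. The Galois group permutes the matrices $\Pi_aO\Pi_b$, $a\ne b$, transitively. If one of them were zero, then all would be, and $O$ would commute with every $c_K^\dagger c_{K'}$. Taking $K=K'$ would show that $O$ is diagonal. Taking $K,K'$ as in the previous proof would then show that $O$ is scalar. Hence $\Pi_aO\Pi_b\ne0$ for all $a\ne b$.

Next suppose that $\sum_a\Pi_aO\Pi_a=0$. Then $\tr(OH^h)=0$ for all $h\ge0$ and all $H\in U$. The space $U$ is invariant under the unitary group of $\CC^L$, and the projection onto $e_S$ is a polynomial in a suitable element of $\fa$. It follows that $\langle v,Ov\rangle=0$ for every $v=v_1\wedge\dots\wedge v_m$. Polarizing in each $v_j$ gives $O=0$, a contradiction.

After clearing denominators, Lemma~\ref{lem:specialize} shows that these three conclusions persist for generic Hermitian $J$. For such $J$,
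\[
O=\sum_a\Pi_aO\Pi_a+\sum_{a\ne b}\Pi_aO\Pi_b
\]
expresses $O$ as a sum of $1+D(D-1)$ non-zero eigenvectors of $[H,\cdot\,]$, where the first sum counts as one term. Their eigenvalues $0$ and $\lambda_a-\lambda_b$ are pairwise distinct. These eigenvectors therefore form a basis of the Krylov space.
\end{proof}

\end{document}
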